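\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Small uniform sets in primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
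A subset of a permutation group is uniform if its random element moves each
point exactly as a random element of the group does. Kuperberg, Lovett and
Peled conjectured that a transitive group of degree $n$ has a uniform subset
of size $n^{O(1)}$. We prove this for all primitive groups. Along the way we
obtain exactly $t$-wise uniform subsets of every finite classical group, over
every finite field, of a size that is optimal up to a polynomial. The main
tool is an existence theorem for rigid combinatorial structures without the
isolation hypothesis of earlier work. In the presence of symmetry, a short
solution with integer weights of either sign can always be converted into a
small subset.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many regular objects in combinatorics are small sets that imitate a large
set exactly. Given a finite set $B$ and a vector space $V$ of functions
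$B\to\Q$, one looks for a small non-empty $T\subset B$ with
\begin{equation}\label{eq:def}
  \frac1{|T|}\sum_{b\in T}f(b)=\frac1{|B|}\sum_{b\in B}f(b)
  \qquad\text{for every $f\in V$.}
\end{equation}
Kuperberg, Lovett and Peled \cite{KLP12,KLP17} proved that such a set exists
under four hypotheses, called divisibility, boundedness, symmetry and
isolation. They deduced the existence of small orthogonal arrays, designs and
$t$-wise permutations.

Isolation is the hard hypothesis to check, and they asked whether it is
needed. As a test they proposed the following problem. Let a finite group $G$
act on a finite set $X$. A non-empty subset $T\subset G$ is
\emph{$X$-uniform} if
\begin{equation}\label{eq:uniform}
  \Pr_{g\in T}[gx=y]=\Pr_{g\in G}[gx=y]\qquad\text{for all $x,y\in X$.}
\end{equation}
Conjecture 5.1 of \cite{KLP12} states that a transitive action has an
$X$-uniform subset of size at most $|X|^c$, where $c$ is an absolute
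constant.

We prove this conjecture for primitive actions. Our main theorem,
Theorem~\ref{thm:main}, replaces isolation and divisibility by one condition
that is also necessary: equation \eqref{eq:def} has a short solution when
negative multiplicities are allowed. We then construct such solutions for
the alternating and classical groups. We do not settle the conjecture for
imprimitive actions, and we make no claim about them.

\subsection{Primitive groups}

A transitive action is \emph{primitive} if it preserves no partition of $X$
other than the two trivial ones. Every doubly transitive action is primitive.
A uniform subset for a transitive action has at least $|X|$ elements, and
those with exactly $|X|$ elements are the sharply transitive sets. These need
not exist, even in doubly transitive groups \cite{MN11}. We show that a
polynomial loss is always enough.

\begin{thm}[Uniform sets in primitive groups]\label{thm:primitive}
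There is an absolute constant $c$ such that whenever a finite group $G$ acts
primitively on a set $X$, there is an $X$-uniform subset $T\subset G$ with
$|T|\le|X|^c$.
\end{thm}

The proof uses the classification of finite simple groups to reduce to the
two families below. The results on those families do not use it.

\subsection{Alternating groups}

The $t$-wise permutations of \cite{KLP17} give $m^{O(k)}$ permutations of
$[m]$ that are uniform on $k$-element subsets. This is polynomial in
$\binom mk$ when $k\le m^{1-\eps}$. For $k$ proportional to $m$ it is no
better than the whole group. The following theorem covers all $k$, and also
colourings of $[m]$.

\begin{thm}[Uniform sets in alternating groups]\label{thm:alt}
There is an absolute constant $c$ such that the following hold for $m\ge3$.
\begin{enumerate}[(i)]
\item For $1\le k\le m/2$, some $T\subset A_m$ with $|T|\le\binom mk^c$ is
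uniform on the $k$-element subsets of $[m]$.
\item For $2\le b<m$, some $T\subset A_m$ with $|T|\le b^{cm}$ is uniform on
$[b]^m$, where $A_m$ permutes the coordinates.
\end{enumerate}
\end{thm}

\subsection{Classical groups}

Let $W=\F_q^d$. By a \emph{classical group} on $W$ we mean $\GL(W)$, the
isometry group of a non-degenerate alternating or Hermitian form or of a
non-singular quadratic form, or one of their subgroups $\SL$, $\mathrm{SU}$
and $\Omega$. A subset that is uniform on $W^t$ cannot be told apart from the
group by its action on any $t$ vectors. It is thus the analogue of a $t$-wise
permutation.

\begin{thm}[Uniform sets in classical groups]\label{thm:classical}
There is an absolute constant $c$ such that for all $q$, $d$ and $t\ge1$,
every classical group on $W=\F_q^d$ has a $W^t$-uniform subset of size at
most $q^{ctd}$.
\end{thm}

A uniform set is at least as large as any orbit. For $\GL(W)$ and $t\le d$
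this gives the lower bound $\prod_{i<t}(q^d-q^i)$, so only the constant in
the exponent can be improved.

\subsection{Proof overview}\label{sec:overview}

A \emph{signed solution} of \eqref{eq:def} is an integer weighting of $B$,
with positive total weight, that gives the correct average to every $f\in V$.
Its \emph{length} is the sum of the absolute values of the weights.

\begin{thm*}[Main theorem -- informal statement]
Suppose that $V$ contains the constants, is spanned by few bounded integer
functions, and is preserved by a transitive group of permutations of $B$. If
\eqref{eq:def} has a short signed solution, then it has a small solution
$T\subset B$.
\end{thm*}

The proof starts from a random set $R\subset B$, which satisfies
\eqref{eq:def} only approximately. The difficulty is to write its error as a
short integer combination of elements of $B$. A vector can be short in every
Euclidean sense and still need a long combination, and isolation is a way of
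ruling this out.

We get around the difficulty by comparing $R$ with a sum of random translates
of the signed solution. By the pigeonhole principle, there is a small set
$S\subset B$ such that $V$ cannot distinguish any element of $B$ from a
combination of $S$ with coefficients $0,\pm1$. We rewrite both random objects
in this way. They become random integer vectors on $S$ with the same mean, so
their difference is of square-root size. Finally, we build $R$ out of many
small switches, each of which adds or removes one element of $S$ as far as
$V$ can see. Operating some of them removes the difference.

Signed solutions are much easier to find than sets, because we may subtract.
For symmetric groups we read one off from a triangular basis of the group
ring. For classical groups we descend to the stabilizer of a subspace of half
the dimension. A plain recursion of this kind loses a logarithmic factor in
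the exponent, and one step of inclusion--exclusion recovers it.

\subsection{Related work}

If $T$ may carry arbitrary non-negative weights, Carath\'eodory's theorem
gives a solution of \eqref{eq:uniform} supported on at most $|X|^2$ elements;
see Alon and Lovett \cite{AL13}. The weights obtained in this way can have
exponentially large denominators, so they do not give small sets.

The journal version \cite{KLP17} weakens isolation to the assumption that
$V^\perp$ is spanned by short integer vectors. It also counts solutions,
which our method does not. Lemma~\ref{lem:shorten} shows that its hypotheses
yield a short signed solution. The method of \cite{KLP17} was applied to
subspace designs by Fazeli, Lovett and Vardy \cite{FLV14} and to designs in
polar spaces by Wei\ss\ \cite{Weiss25}. These concern sets of subspaces
rather than sets of group elements. Uniform subsets of symmetric groups on
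tabloids were studied by Martin and Sagan \cite{MS06}, and their analogues in
$\GL(W)$ by Ernst and Schmidt \cite{ES24}. We know of no earlier bound of the
form $q^{O(td)}$ for the latter.

Several of our ingredients are borrowed. Signed designs go back to Graver and
Jurkat \cite{GJ73} and Wilson \cite{Wilson73}. Turning them into designs by
absorption is central to Keevash's work \cite{Keevash14}. The pigeonhole
bound of Claim~\ref{cl:dissociated} appears in \cite{KLP12}. The basis in
Section~\ref{sec:alt} is essentially Murphy's \cite{Murphy95}, and its use
for annihilators of tensor space is due to H\"arterich \cite{Haerterich99}.
The halving in Section~\ref{sec:classical} is modelled on the recursion of
Finucane, Peled and Yaari \cite{FPY15} for permutations. The
inclusion--exclusion step is a three-term case of Smolyak's formula
\cite{Smolyak63}.

\subsection{Paper organization}

Section~\ref{sec:main} states the main theorem and specializes it to group
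actions. Section~\ref{sec:applications} derives Theorems~\ref{thm:alt},
\ref{thm:classical} and \ref{thm:primitive}, in this order.
Section~\ref{sec:proof} proves the main theorem, and
Section~\ref{sec:summary} lists some remaining questions. All implied
constants are absolute.

\section{Main Theorem}\label{sec:main}

Let $V$ be spanned by integer-valued functions $(\phi_a)_{a\in A}$ on $B$.
They need not be linearly independent. Write
$\phi(b)=(\phi_a(b))_{a\in A}$, extend $\phi$ linearly to $\Q^B$, and
identify subsets of $B$ with their indicator vectors. Put
$\bar\phi=\phi(B)/|B|$ and $\tot(\nu)=\sum_b\nu_b$. A \emph{relation} is a
vector $\rho\in\Z^B$ with $\phi(\rho)=0$. A \emph{signed solution} is a
vector $\nu\in\Z^B$ with
\[
  \tot(\nu)>0\qquad\text{and}\qquad\phi(\nu)=\tot(\nu)\,\bar\phi .
\]

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that $V$ contains the constant functions and that the following hold.
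\begin{description}
\item[Boundedness:] $|\phi_a(b)|\le c_1$ for all $a\in A$ and $b\in B$.
\item[Symmetry:] Some transitive group $\Gamma$ of permutations of $B$
preserves $V$.
\item[Signed solution:] There is a signed solution $\nu$ with
$\|\nu\|_1\le c_2$.
\end{description}
Then some non-empty $T\subset B$ satisfies \eqref{eq:def} and has
\[
  |T|=O\bigl(c_2^4\,(|A|\log(2c_1|A|))^{12}\bigr).
\]
\end{thm}

A solution $T$ is itself a signed solution of length $|T|$. So under the
first two hypotheses the smallest set and the shortest signed solution have
polynomially related sizes.

Sometimes one knows a signed solution of small total weight but has no
control on its length. The next lemma covers this case when there are enough
short relations.

\begin{lemma}[Shortening a signed solution]\label{lem:shorten}
Suppose that $V$ contains the constants and that boundedness holds. Suppose
also that there is a signed solution of total weight $c_0$, and that the
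relations $\rho$ with $\|\rho\|_1\le c_3$ span the kernel of $\phi$ over
$\Q$. Then there is a signed solution of length
$O\bigl((c_0+c_3)(|A|\log(2c_1|A|))^2\bigr)$.
\end{lemma}

Both statements are proved in Section~\ref{sec:proof}. We now translate them
to a group $G$ acting on a set $X$, not necessarily transitively. Take $B=G$
and let $\phi_{(x,y)}(g)$ be the indicator of $gx=y$. Then $V$ contains the
constants, $c_1=1$, and left multiplication provides the symmetry.

For a subgroup $H$ write $e_H=|H|^{-1}\sum_{h\in H}h\in\Q G$. Call
$\nu\in\Q G$ \emph{$X$-uniform} if $\tot(\nu)>0$ and $\nu$ acts on the
permutation module $\C X$ as $\tot(\nu)e_G$. This says that $\nu$ kills every
non-trivial irreducible constituent of $\C X$. Hence it remains true when $X$
is replaced by any $G$-set with no new constituents, such as a subset, an
equivariant image or a union of copies of $X$. Define
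\[
  \ell(G,X)=\min\{\|\nu\|_1:\ \nu\in\Z G\text{ is $X$-uniform}\}.
\]
Theorem~\ref{thm:main} now reads as follows.

\begin{cor}\label{cor:group}
$G$ has an $X$-uniform subset of size $O(|X|^{25}\,\ell(G,X)^4)$.
\end{cor}

We shall also need to move between a group and its subgroups.

\begin{claim}\label{cl:subgroups}
Let $G$ act on $X$.
\begin{enumerate}[(i)]
\item If $H\le G$, then $\ell(G,X)\le[G:H]\,\ell(H,X)$.
\item Let $N$ be normal in $G$ and let $K\le G$. If the stabilizer $K_x$ maps
onto $G/N$ for every $x\in X$, then $\ell(N,X)\le|K|\,\ell(G,X)$.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), multiply on the left by the sum of a set of representatives of the
cosets $gH$.

For (ii), let $\nu\in\Z G$ be $X$-uniform, and let $\nu'$ be the part of
$|K|e_K\nu$ that is supported on $N$. Fix $g\in G$ and $x\in X$. The elements
$\kappa\in K$ with $\kappa g\in N$ form a coset of $K\cap N$. Every coset of
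$K\cap N$ in $K$ has a representative fixing $gx$, so the sum of $\kappa gx$
is the same over all these cosets. Hence $\nu'$ acts on $\C X$ as
$[G:N]^{-1}|K|e_K\nu$, which acts as a positive multiple of $e_G$. Finally,
$N$ and $G$ have the same orbits, so $e_G$ acts as $e_N$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Alternating groups}\label{sec:alt}

For a partition $\lambda$ of $m$, let $M^\lambda$ be the free $\Z$-module on
the tabloids of shape $\lambda$, with the inner product that makes them
orthonormal. Its rank is the multinomial coefficient $\binom m\lambda$. For a
tableau $P$, let $\kappa_P\in\Z S_m$ be the signed sum of the permutations
preserving each column, and let $v_P=\kappa_P\{P\}$ be the polytabloid. We
use the following standard facts \cite[Chapters 4 and 8]{James78}.

\begin{fact}\label{fact:specht}
Let $P$ have shape $\lambda$.
\begin{enumerate}[(i)]
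\item $\kappa_PM^\mu=0$ unless $\lambda$ dominates $\mu$.
\item $\kappa_Pu=\ip{u,v_P}\,v_P$ for all $u\in M^\lambda$.
\item The polytabloids of the standard tableaux of shape $\lambda$ are part
of a $\Z$-basis of $M^\lambda$.
\item There are $m!$ ordered pairs of standard tableaux of equal shape and
size $m$.
\end{enumerate}
\end{fact}

For standard tableaux $P,Q$ of the same shape put $y_{PQ}=\kappa_Pw$, where
$w\in S_m$ takes $Q$ to $P$. Call a set $\Lambda$ of partitions
\emph{closed} if it contains every partition that dominates one of its
members. By (i), if $\Lambda$ is closed then the $y_{PQ}$ of shape outside
$\Lambda$ act as zero on $M^\lambda$ for all $\lambda\in\Lambda$.

\begin{claim}\label{cl:triangular}
Let $\Lambda$ be closed and let $\xi=\sum a_{PQ}\,y_{PQ}$ with
$a_{PQ}\in\Q$. If $\xi$ acts by an integer matrix on $M^\lambda$ for every
$\lambda\in\Lambda$, then the coefficients $a_{PQ}$ of shape in $\Lambda$ are
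integers. If $\xi$ acts as zero on these modules, then these coefficients are
zero.
\end{claim}

\begin{proof}
We go down the dominance order. On $M^\lambda$ only the terms whose shape
dominates $\lambda$ act. Those of shape other than $\lambda$ have integer
coefficients by induction. So the terms of shape $\lambda$ together act by an
integer matrix. By (ii), the term $y_{PQ}$ acts as
$u\mapsto\ip{u,v_Q}v_P$. By (iii), these maps are part of a $\Z$-basis of the
endomorphisms of $M^\lambda$. Hence their coefficients are integers. The
second statement is proved in the same way.
\end{proof}

Taking $\Lambda$ to be all partitions and using (iv), we see that the
$y_{PQ}$ form a basis of $\Q S_m$. The total weight that we need will be
bounded by the next claim.

\begin{claim}\label{cl:lcm}
The least common multiple of the numbers $\binom m\lambda$, over all
$\lambda$ with at most $b$ parts, is at most $4^{m(1+1/2+\dots+1/b)}$.
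\end{claim}

\begin{proof}
The exponent of a prime $p$ in $\binom m\lambda$ is
$\sum_{e\ge1}\bigl(\lfloor m/p^e\rfloor-\sum_i\lfloor\lambda_i/p^e\rfloor\bigr)$.
The $e$-th term is at most $\min(b,\lfloor m/p^e\rfloor)$, which is the
number of $j\le b$ with $p^e\le m/j$. So $\binom m\lambda$ divides
$\prod_{j\le b}\lcm(1,\dots,\lfloor m/j\rfloor)$. Now use the Chebyshev bound
$\lcm(1,\dots,x)\le4^x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
In case (i), let $X$ be the set of subsets of size at most $k$, let
$\Lambda=\{(m-j,j):j\le k\}$, and put $n=\binom mk$ and $b=2$. In case (ii),
let $X=[b]^m$, let $\Lambda$ consist of the partitions with at most $b$
parts, and put $n=b^m$. In both cases $\Lambda$ is closed and $|X|\le n^2$.
The orbits of $S_m$ on $X$ give exactly the modules $M^\lambda$ with
$\lambda\in\Lambda$. We check the hypotheses of Lemma~\ref{lem:shorten} for
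$S_m$.

First, let $c_0$ be the least common multiple of $\binom m\lambda$ over
$\lambda\in\Lambda$. Then $c_0e_{S_m}$ acts by an integer matrix on each of
these modules. Expand it in the basis $y_{PQ}$ and delete the terms of shape
outside $\Lambda$. By Claim~\ref{cl:triangular}, what remains is an
$X$-uniform element of $\Z S_m$ of total weight $c_0$. In case (ii),
Claim~\ref{cl:lcm} gives $c_0\le n^{O(1)}$. In case (i), the identity
$\binom mj\binom{m-j}{k-j}=\binom mk\binom kj$ and Claim~\ref{cl:lcm} give
$c_0\le8^k\binom mk\le n^4$.

Second, Claim~\ref{cl:triangular} shows that the kernel of the action of
$\Q S_m$ on $\C X$ is spanned by the $y_{PQ}$ of shape outside $\Lambda$. For
such a shape, the column group of $P$ has a subgroup $J$ of one of two kinds.
Either $J$ is the symmetric group on $b+1$ points, or we are in case (i) and
$J$ is generated by $k+1$ disjoint transpositions. Every element of $X$ is
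fixed by a transposition in $J$, so the signed sum $\kappa$ of the elements
of $J$ acts as zero. Now $y_{PQ}$ is a combination of the relations
$\kappa g$ with $g\in S_m$. These have length $|J|\le n^{O(1)}$.

Lemma~\ref{lem:shorten} gives $\ell(S_m,X)\le n^{O(1)}$. Let $K$ be the
symmetric group on $b+1$ of the points. Every element of $X$ is fixed by a
transposition in $K$, so Claim~\ref{cl:subgroups}(ii) gives
$\ell(A_m,X)\le n^{O(1)}$. Corollary~\ref{cor:group} completes the proof.
\end{proof}

\subsection{Classical groups}\label{sec:classical}

We say \emph{$t$-uniform} for $W^t$-uniform. By Corollary~\ref{cor:group},
Theorem~\ref{thm:classical} follows from the next lemma.

\begin{lemma}\label{lem:classical}
If $G$ is a classical group on $W=\F_q^d$ and $t\ge1$, then
$\ell(G,W^t)\le q^{O(td)}$.
\end{lemma}

We begin with the \emph{split case}. Here $d=2h\ge2$, and one of the
following holds.
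\begin{itemize}
\item $G=\GL(W)$, and $\cE$ is the set of all $h$-dimensional subspaces.
\item $G$ is the full isometry group of a form of Witt index $h$, and $\cE$
is the set of totally singular $h$-dimensional subspaces. Then $E^\perp=E$
for all $E\in\cE$.
\end{itemize}
In both cases $G$ is transitive on $\cE$. Fix $E_0\in\cE$ and let $H$ be its
stabilizer. Then $H=U\rtimes L$, where $U$ is the elementary abelian group of
elements acting trivially on $E_0$ and on $W/E_0$. The complement $L$ is
$\GL_h(q)\times\GL_h(q)$ in the first case and $\GL_h(q)$ in the second. Thus
$e_H=e_Le_U$. We first pass from $H$ to $G$.

\begin{claim}\label{cl:parabolic}
In the split case there are elements $\mu_t\in\Z G$ and positive integers
$\gamma_t$, for $t\ge1$, such that $\gamma_t$ divides $\gamma_{t+1}$,
$\gamma_t\le\|\mu_t\|_1\le q^{O(th)}$, and $\mu_te_H$ acts on $\C W^t$ as
$\gamma_te_G$.
\end{claim}

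\begin{proof}
Join two members of $\cE$ if they meet in dimension $h-1$. This graph is
regular of some degree $v_0\le q^{O(h)}$. Let $D$ be its adjacency operator.
For a subspace $Y$, let $f_Y(E)$ be the indicator of $Y\subset E$. Let
$\cF_j$ be the span of the functions $f_Y$ with $\dim Y\le j$. Write
$[j]_q=(q^j-1)/(q-1)$.

Let $Y$ have dimension $j\ge1$ and lie in some member of $\cE$. The value
$(Df_Y)(E)$ counts the neighbours of $E$ that contain $Y$. If $Y\subset E$,
this is a number $v_j\le v_0$ depending only on $j$. If $\dim(Y\cap E)=j-1$,
it is $u_j=[h-j+1]_q$ in the first case and $u_j=1$ in the second. Otherwise
it is zero. Hence
\[
  Df_Y=\theta_jf_Y+u_j\sum_{Y'}f_{Y'},\qquad\theta_j=v_j-u_j[j]_q<v_0,
\]
where $Y'$ runs over the hyperplanes of $Y$. So $D-\theta_j$ maps $\cF_j$
into $\cF_{j-1}$. Put
\[
  \Pi=\prod_{j=1}^{\min(t,h)}(D-\theta_j),\qquad
  \gamma_t=\prod_{j=1}^{\min(t,h)}(v_0-\theta_j).
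\]
Then $\Pi$ maps each $f\in\cF_t$ to a constant. Since the graph is regular,
this constant is $\gamma_t\bar f$, where $\bar f$ is the mean of $f$. Let
$w(E)$ be the $(E_0,E)$ entry of $\Pi$. These integers satisfy
\begin{equation}\label{eq:w}
  \sum_E|w(E)|\le q^{O(th)},\qquad
  \sum_Ew(E)f(E)=\gamma_t\bar f\quad\text{for all $f\in\cF_t$.}
\end{equation}
Choose $g_E\in G$ with $g_EE_0=E$, and put $\mu_t=\sum_Ew(E)g_E$.

Fix $x,y\in W^t$, and let $Y$ be the span of the entries of $y$. The
coefficient of $y$ in $g_Ee_Hx$ is
\[
  f(E)=\Pr_{g\in G}[\,gx=y\mid gE_0=E\,].
\]
Its mean is the coefficient of $y$ in $e_Gx$. By \eqref{eq:w}, it remains to
show that $f\in\cF_t$. We show that $f(E)$ depends only on $E\cap Y$. This is
enough, by M\"obius inversion over the subspaces of $Y$.

The function $f$ is invariant under the elements of $G$ that fix $Y$
pointwise. Suppose that $E\cap Y=E'\cap Y=Y_0$. Choose a linear isomorphism
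$\sigma:E\to E'$ that is the identity on $Y_0$. When there is a form, we also
require $(\sigma e,z)=(e,z)$ for all $e\in E$ and $z\in Y$. This can be
arranged because the maps $e\mapsto(e,\cdot)|_Y$ on $E$ and on $E'$ agree on
$Y_0$ and have the same image. Indeed, as $E^\perp=E$ and $E'^\perp=E'$, both
images consist of the functionals vanishing on $Y_0$. Together with the
identity on $Y$, the map $\sigma$ defines an isomorphism $E+Y\to E'+Y$, which
is an isometry if there is a form. By Witt's theorem it extends to an element
of $G$. Hence $f(E)=f(E')$.
\end{proof}

Next we replace $U$ by a small subgroup.

\begin{claim}\label{cl:unipotent}
In the split case there is a subgroup $U_t\le U$, of order dividing $q^{td}$,
such that $e_{U_t}$ acts on $\C W^t$ as $e_U$.
\end{claim}

\begin{proof}
Let $p$ be the characteristic. Fewer than $q^{td}$ non-trivial characters of
$U$ occur in $\C W^t$, and we need each of them to be non-trivial on $U_t$.
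A non-trivial character takes the value $1$ on a fraction $1/p$ of $U$. So we
can choose generators one at a time, each of which divides the number of
characters that are still trivial by at least $p$. After $\log_pq^{td}$ steps
none is left.
\end{proof}

We can now treat the general linear group. The induction keeps track of
denominators separately, so that the three terms in \eqref{eq:smolyak} below
can share one.

\begin{claim}\label{cl:GL}
There is an absolute constant $C$ with the following property. For all
$d,t\ge0$ there are a $t$-uniform element $\nu_{d,t}\in\Q\,\GL_d(q)$ of total
weight $1$ and a positive integer $\Delta_{d,t}$ such that
$\Delta_{d,t}\nu_{d,t}$ is integral, $\Delta_{d,t}$ divides
$\Delta_{d,t+1}$, and
\[
  \Delta_{d,t}\le q^{Ctd},\qquad\|\nu_{d,t}\|_1\le q^{Ctd}.
\]
\end{claim}

\begin{proof}
If $d=0$ or $t=0$, take the identity element and $\Delta_{d,t}=1$. Otherwise
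we use induction on $d$.

Suppose that $d=2h$, and put $r=\lfloor t/2\rfloor$. In the group algebra of
$L=\GL(E_0)\times\GL(W/E_0)$ define
\begin{equation}\label{eq:smolyak}
  \xi=\nu_{h,t}\otimes\nu_{h,r}+\nu_{h,r}\otimes\nu_{h,t}
      -\nu_{h,r}\otimes\nu_{h,r}.
\end{equation}
We claim that $\xi$ acts as $e_L$ on the $U$-fixed vectors in $\C W^t$. These
have a basis indexed by the $U$-orbits, which $L$ permutes. View $x\in W^t$
as a linear map $\F_q^t\to W$. Let $\bar x$ be the induced map to $W/E_0$,
and let $Z$ be the kernel of $\bar x$. The group $U$ adds to $x$ an arbitrary
map $\F_q^t\to E_0$ that vanishes on $Z$. So the orbit of $x$ is described by
the pair $(x|_Z,\bar x)$. For a fixed $Z$ of dimension $j$, these pairs form
an $L$-invariant subset of $E_0^j\times(W/E_0)^{t-j}$.

One of $j$ and $t-j$ is at most $r$. If $j\le r$, then $\nu_{h,t}$ and
$\nu_{h,r}$ both act on the first factor as the group average. The first and
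third terms of \eqref{eq:smolyak} cancel, and the second acts as $e_L$. The
case $t-j\le r$ is symmetric. This proves the assertion about $\xi$.

By Claims~\ref{cl:parabolic} and \ref{cl:unipotent}, we may therefore take
\[
  \nu_{2h,t}=\gamma_t^{-1}\mu_t\,\xi\,e_{U_t},\qquad
  \Delta_{2h,t}=\gamma_t\,q^{2ht}\,\Delta_{h,t}\,\Delta_{h,r}.
\]
This clears all denominators, because $\Delta_{h,r}$ divides $\Delta_{h,t}$.
Each factor of $\Delta_{2h,t}$ divides the corresponding factor of
$\Delta_{2h,t+1}$. By induction, both $\Delta_{2h,t}$ and
$\|\nu_{2h,t}\|_1$ are at most $q^{C_0th+\frac32Cth}$, where $C_0$ is an
absolute constant that does not depend on $C$.

Suppose that $d=2h+1$. The subgroup $\GL_{2h}(q)$ has index $I\le q^{2d}$,
and for it $W^t$ is a union of copies of $(\F_q^{2h})^t$. Multiply
$\nu_{2h,t}$ on the left by the average of a set of coset representatives,
and put $\Delta_{d,t}=I\Delta_{2h,t}$.

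For either parity, the exponent of $q$ in our bounds is at most
$2d+\frac12C_0td+\frac34Ctd$. This is at most $Ctd$ when $C=8+2C_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classical}]
Claim~\ref{cl:GL} settles $\GL(W)$. Next let $G$ be a split isometry group.
The complement $L=\GL_h(q)$ preserves a decomposition $W=E_0\oplus E_1$ in
which the form pairs $E_0$ perfectly with $E_1$. The Fourier transform for
this pairing is an isomorphism of $L$-modules $\C E_1\cong\C E_0$. Hence
$\C W^t\cong\C E_0^{2t}$ as $L$-modules. It follows that
\[
  \mu_t\cdot\Delta_{h,2t}\,\nu_{h,2t}\cdot|U_t|\,e_{U_t}
\]
is an integral $t$-uniform element of length $q^{O(td)}$.

For a general form, $W$ is the orthogonal sum of a split space $W_0$ and a
space $W_1$ of dimension at most $2$. The isometry group of $W_0$ is the
pointwise stabilizer of $W_1$. The one exception is a quadratic form with $q$
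even and $d$ odd, where it is the stabilizer of the hyperplane $W_0$. In
either case its index is at most $q^{2d}$, and
Claim~\ref{cl:subgroups}(i) applies.

It remains to pass from the full group $G$ to its subgroup $N=\SL$,
$\mathrm{SU}$ or $\Omega$. If $d<4t+4$ then $|N|\le q^{d^2}\le q^{8td}$, and
the sum of all elements of $N$ will do. Otherwise we use
Claim~\ref{cl:subgroups}(ii). For $\SL$, take $K=\GL_{t+1}(q)$. The
projections of any $t$ vectors to $\F_q^{t+1}$ lie in a hyperplane, so their
stabilizer in $K$ contains elements of every determinant.

For a form, let $K$ be the isometry group of a split subspace $F\oplus F'$,
with $F$ and $F'$ totally singular of dimension $2t+1$. Then
$|K|\le q^{O(td)}$. Given $t$ vectors of $W$, the elements of $F$ orthogonal
to all of them form a subspace of codimension at most $t$, and likewise for
$F'$. These two subspaces pair non-trivially. So $F\oplus F'$ contains a
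hyperbolic plane orthogonal to the $t$ vectors, and the isometry group of
this plane fixes them. It maps onto $G/N$, since it realizes every value of
the determinant, spinor norm and Dickson invariant that occurs in $G$.
\end{proof}

\subsection{Primitive groups}\label{sec:primitive}

We quote two structural results. The first is part of the O'Nan--Scott
theorem \cite{LPS88}.

\begin{fact}\label{fact:ONS}
Let $G$ be a primitive permutation group on $X$ with $|X|>1$. Then one of the
following holds.
\begin{enumerate}[(a)]
\item $G$ has a transitive normal subgroup of order at most $|X|^2$.
\item $X=Y^r$ for some $r\ge1$, and $G$ contains $S^r$ acting
coordinatewise, where $S$ is the socle of an almost simple primitive group on
$Y$.
\end{enumerate}
\end{fact}

Case (a) covers the affine, diagonal, compound diagonal and twisted wreath
types. The second result is due to Liebeck \cite{Liebeck84}; see also
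\cite{LS99}. It relies on the classification of finite simple groups.

\begin{fact}\label{fact:standard}
Let $S$ be the socle of an almost simple primitive group on $Y$. Then one of
the following holds.
\begin{enumerate}[(a)]
\item $|S|\le|Y|^{O(1)}$.
\item $S=A_m$, and $Y$ consists of the $k$-element subsets of $[m]$, or of
the partitions of $[m]$ into $b$ parts of equal size.
\item $S$ is a simple classical group with natural module $W=\F_q^d$, and $Y$
is an orbit of subspaces of $W$ or, for $S=\mathrm{PSL}(W)$, of pairs of
subspaces of complementary dimensions. When there is a form, the subspaces
are totally singular, non-degenerate, or non-singular points. For even $q$,
the group $\mathrm{Sp}_{2h}(q)$ may be viewed as $\Omega_{2h+1}(q)$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
We may assume that $|X|>1$. We may also assume that the action is faithful,
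since a uniform subset of the image can be lifted element by element. A
uniform subset of a transitive subgroup is uniform for $G$. So in case (a) of
Fact~\ref{fact:ONS} we take the normal subgroup itself. In case (b), $S$ is
transitive on $Y$. If $T_0\subset S$ is $Y$-uniform and $|T_0|\le|Y|^c$, then
$T_0^r$ is $X$-uniform and has size at most $|X|^c$. It remains to find $T_0$
in the three cases of Fact~\ref{fact:standard}.

In case (a), take $T_0=S$.

In case (b), Theorem~\ref{thm:alt}(i) handles subsets, after taking
complements if $k>m/2$. For partitions write $m=ab$ with $a,b\ge2$. Then $Y$
is an equivariant image of an orbit in $[b]^m$, and
\[
  |Y|=\prod_{j=1}^b\binom{ja-1}{a-1}\ge(b!)^{a-1}\ge b^{m/4}.
\]
So Theorem~\ref{thm:alt}(ii) gives what we need.

In case (c), let $k$ be the smaller of the dimension and the codimension of
the subspaces. We use the standard formulas for the minimal degrees and the
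subspace stabilizers of classical groups \cite[Sections 4.1 and 5.2]{KL90}.
They give $|Y|\ge q^{1/2}$ always, and $|Y|\ge q^{kd/8}$ once $d$ exceeds an
absolute constant. For bounded $d$ we are therefore back in case (a), as
$|S|\le q^{d^2}$.

For large $d$, let $N$ be the group $\SL$, $\mathrm{Sp}$, $\mathrm{SU}$ or
$\Omega$ that covers $S$. Each point of $Y$ is determined by $k$ vectors and
$k$ linear functionals. So $Y$ is an equivariant image of an $N$-orbit in
$W^k\times(W^*)^k$. By the Fourier transform, the permutation module of this
product is isomorphic to $\C W^{2k}$. Hence every $2k$-uniform element of
$\Z N$ projects to a $Y$-uniform element of $\Z S$.
Lemma~\ref{lem:classical} gives
\[
  \ell(S,Y)\le q^{O(kd)}\le|Y|^{O(1)},
\]
and Corollary~\ref{cor:group} provides $T_0$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We return to the setting of Section~\ref{sec:main}. Call a sequence
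$b_1,\dots,b_k$ in $B$ \emph{dissociated} if $\sum_i\eps_i\phi(b_i)\ne0$ for
every non-zero $\eps\in\{-1,0,1\}^k$. Let $s$ be the largest length of a
dissociated sequence. Since $V$ contains the constants, $s\ge1$.

\begin{claim}\label{cl:dissociated}
$s=O(|A|\log(2c_1|A|))$.
\end{claim}

\begin{proof}
The $2^s$ subset sums of the vectors $\phi(b_i)$ are distinct, and they lie
in $[-sc_1,sc_1]^A$. So $2^s\le(2sc_1+1)^{|A|}$, which gives the bound.
\end{proof}

The proof rests on two lemmas. The first rewrites every element in terms of
a fixed small set.

\begin{lemma}[Rewriting]\label{lem:rewrite}
There are a set $S\subset B$ of size $s$ and a map $\psi:B\to\{-1,0,1\}^S$
such that $\phi(\psi(b))=\phi(b)$ for all $b\in B$.
\end{lemma}

The second rewrites a fixed element in terms of random ones. It will supply
the switches.

\begin{lemma}[Random representations]\label{lem:switch}
Assume symmetry. Fix $b\in B$, and let $x_1,\dots,x_{2s-1}$ be independent
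and uniform in $B$. With probability at least $1/2$ there are
$\eps_i\in\{-1,0,1\}$ with $\phi(b)=\sum_i\eps_i\phi(x_i)$.
\end{lemma}

We prove these in Section~\ref{sec:two_lemmas}. We deduce
Theorem~\ref{thm:main} in Section~\ref{sec:deduce} and
Lemma~\ref{lem:shorten} in Section~\ref{sec:shorten}. Throughout, we regard
$\Z^S$ as a subset of $\Z^B$, extend $\psi$ linearly to $\Q^B$, and write
$\bar\psi=\psi(B)/|B|$. As the constants lie in $V$, the vector $\phi(\nu)$
determines $\tot(\nu)$. In particular $\psi$ preserves total weight.

\subsection{Rewriting and random representations}\label{sec:two_lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:rewrite}]
Let $S$ be the set of terms of a dissociated sequence of length $s$.
Appending any $b\in B$ creates a vanishing combination with coefficients in
$\{-1,0,1\}$. The coefficient of the new term is non-zero, so we can solve
for $\phi(b)$.
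\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $x_0,\dots,x_{2s-1}$ be independent and uniform. Call an index $i$
\emph{dependent} if $\phi(x_i)$ is a combination of the other $\phi(x_j)$
with coefficients in $\{-1,0,1\}$. Every index outside a maximal dissociated
subsequence is dependent, so at least $s$ of the $2s$ indices are. By
exchangeability, index $0$ is dependent with probability at least $1/2$.

A relation is an integer vector orthogonal to $V$. So $\Gamma$ maps relations
to relations, and applying an element of $\Gamma$ to all the $x_i$ does not
change the set of dependent indices. Since $\Gamma$ is transitive, the
probability conditioned on $x_0=b$ is the same for every $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:rewrite}
and \ref{lem:switch}}\label{sec:deduce}

Put $c=\tot(\nu)$, so that $1\le c\le c_2$. Let $K$ be the least multiple of
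$2c$ with $K\ge1000s^4c_2^2$. Then $K\le1002s^4c_2^2$. If $|B|<4s^4K^2$, the
set $T=B$ has size $O(s^{12}c_2^4)$ and we are done by
Claim~\ref{cl:dissociated}. So assume that $|B|\ge4s^4K^2$.

For each $b\in S$ we run $K$ independent \emph{trials}. A trial samples
$x_1,\dots,x_{2s-1}$ as in Lemma~\ref{lem:switch}. It is \emph{successful} if
the coefficients $\eps_i$ exist, and then we choose them by a fixed rule.
Otherwise we set all $\eps_i=0$. The trial then tosses a fair coin. On heads
it selects the $x_i$ with $\eps_i\ge0$, and on tails it selects those with
$\eps_i=-1$. Let $R\in\Z^B$ be the multiset of all selected elements.

A successful trial for $b$ is a switch. If it showed heads, we may remove its
elements with $\eps_i=1$ and insert those with $\eps_i=-1$. This changes
$\phi(R)$ by $-\phi(b)$. If it showed tails, the reverse exchange changes
$\phi(R)$ by $+\phi(b)$.

Whatever the sample is, each of its positions is selected with probability
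exactly $1/2$. Hence the expectation of $\psi(R)$ is
\[
  \tfrac12\,s\,K\,(2s-1)\,\bar\psi=cJ\bar\psi,
  \qquad\text{where }J=\frac{sK(2s-1)}{2c}.
\]
Note that $J$ is a positive integer and that $J\le s^2K$.

Independently, choose uniform elements $\pi_1,\dots,\pi_J$ of $\Gamma$, and
put $\nu^*=\sum_j\pi_j\nu$. Each $\pi_j\nu$ is a signed solution, because
$\Gamma$ preserves $V$. Thus
\begin{equation}\label{eq:nustar}
  \phi(\nu^*)=cJ\bar\phi .
\end{equation}
By transitivity, the expectation of $\psi(\nu^*)$ is also $cJ\bar\psi$. So
the random vector
\[
  z=\psi(\nu^*)-\psi(R)\in\Z^S
\]
has mean zero, and $\phi(z)=\phi(\nu^*)-\phi(R)$.

\begin{claim}\label{cl:good}
With positive probability all of the following hold.
\begin{enumerate}[(i)]
\item $|z_b|\le K/8$ for every $b\in S$.
\item For every $b\in S$, at least $K/8$ successful trials for $b$ show
heads, and at least $K/8$ show tails.
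\item The elements sampled in all the trials are distinct.
\end{enumerate}
\end{claim}

\begin{proof}
The coordinate $z_b$ is a sum of independent terms. There are $J$ terms of
absolute value at most $c_2$, and $sK$ terms of absolute value at most $2s$.
Its variance is therefore at most $s^2Kc_2^2+4s^3K\le5s^3c_2^2K$. By
Chebyshev's inequality and a union bound, (i) fails with probability at most
$320s^4c_2^2/K\le0.32$.

Each count in (ii) is binomial, with mean at least $K/4$ and variance at most
$K/4$. So (ii) fails with probability at most $2s\cdot16/K\le0.032$.

Fewer than $2s^2K$ independent uniform elements are sampled. So (iii) fails
with probability at most $2s^4K^2/|B|\le1/2$. The three bounds add up to less
than $1$.
\end{proof}

Fix an outcome as in Claim~\ref{cl:good}. For each $b\in S$, operate $|z_b|$
switches for $b$, using those that showed tails if $z_b>0$ and those that
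showed heads if $z_b<0$. This is possible by (i) and (ii). By (iii), the
resulting multiset $T$ is a set. By \eqref{eq:nustar},
\[
  \phi(T)=\phi(R)+\phi(z)=\phi(\nu^*)=cJ\bar\phi .
\]
Since $V$ contains the constants, $|T|=cJ$, and so $T$ satisfies
\eqref{eq:def}. Finally, $0<cJ\le s^2K=O(s^6c_2^2)$. This proves
Theorem~\ref{thm:main}. \qed

\subsection{Proof of Lemma~\ref{lem:shorten}}\label{sec:shorten}

Let $\nu$ be a signed solution of total weight $c_0$, and let $\omega\in\Q^B$
have all entries equal to $c_0/|B|$. Then $\phi(\nu-\omega)=0$, so
$\nu-\omega$ is a rational combination of relations of length at most $c_3$.
Apply $\psi$. As $\Q^S$ has dimension $s$, at most $s$ of the images are
needed, and we obtain
\[
  \psi(\nu)-c_0\bar\psi=\sum_{i=1}^{r}a_i\,\psi(\rho_i),\qquad
  r\le s,\quad a_i\in\Q,\quad\|\rho_i\|_1\le c_3 .
\]
Each $\psi(\rho_i)$ is a relation whose entries are at most $c_3$ in absolute
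value. Therefore
\[
  \nu'=\psi(\nu)-\sum_i\lfloor a_i\rfloor\psi(\rho_i)
      =c_0\bar\psi+\sum_i(a_i-\lfloor a_i\rfloor)\psi(\rho_i)
\]
is a signed solution. It is supported on $S$, and its entries are at most
$c_0+sc_3$ in absolute value. Hence $\|\nu'\|_1\le s(c_0+sc_3)$, and
Claim~\ref{cl:dissociated} completes the proof. \qed

\section{Summary and open problems}\label{sec:summary}

For bounded symmetric problems of the form \eqref{eq:def}, we have shown that
positivity and simplicity cost only a polynomial. The size of the smallest
solution is governed by a system of linear equations over the integers. For
primitive groups we solved these equations efficiently.

The first question concerns imprimitive actions. By
Corollary~\ref{cor:group}, a family of actions has uniform sets of polynomial
size exactly when $\ell(G,X)$ is polynomial in $|X|$. Our bounds on $\ell$
come from the list of large primitive groups, and they say nothing about
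general extensions. It would be good to know which structural features of
$G$ control $\ell(G,X)$, and to have a proof of Theorem~\ref{thm:primitive}
that avoids the classification.

The second question is whether Theorem~\ref{thm:primitive} extends to tuples.
Does every primitive group of degree $n$ have an $X^t$-uniform subset of size
$n^{O(t)}$? For the symmetric group in its natural action this is the theorem
on $t$-wise permutations of \cite{KLP17}. Theorem~\ref{thm:classical} is the
corresponding statement for the linear actions of the classical groups.

The third question is the value of the exponent. We did not try to optimize
it, and our method cannot produce minimal objects such as sharply transitive
sets, Steiner systems or Hadamard matrices. In particular, we do not know
whether $t$-wise permutations of size $n^{t+o(t)}$ exist for fixed large $t$
and arbitrarily large $n$.

\end{document}
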